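\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bW}{{\bf W}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\parskip 6pt

\title{The two-time problem for the Kuralay equations: geometry, minimal time and approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which two states of the Kuralay-II equation (K-IIE) on an interval are joined by a solution. By gauge equivalence, this settles the same question for the Kuralay-I equation (K-IE) and for the associated motion of space curves. We give a necessary and sufficient condition and the minimal time. A smooth unit-speed solution with a non-analytic initial state is shown to be time-optimal and to be determined by its two end states. The states generated from the vacuum are described explicitly, and their minimal time equals the mass of their analytic continuation. Finally, any $H^s$ state can be brought within $O(T^{-s/2})$ of any other in time $T$, and this rate is sharp.
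\end{abstract}

\tableofcontents

\section{Introduction}

Integrable nonlinear equations occur in many parts of physics, from optics to magnetism. Many of them can be written in three ways: as an equation of nonlinear Schr\"odinger (NLS) type, as a spin system, and as a motion of space curves \cite{Lak,ZT}. The inverse scattering transform, the Hirota method and Darboux transformations produce solutions from given data. A different task is to decide whether two given states lie on one solution. We solve this two-time problem for the Kuralay-II equation (K-IIE)
\begin{eqnarray}
iq_t-q_{xt}-vq&=&0,\label{K2a}\\
v_x-2(|q|^2)_t&=&0,\label{K2b}
\end{eqnarray}
with complex $q$ and real $v$, and for the Kuralay-I equation (K-IE)
\begin{eqnarray}
\bS_t-\bS\wedge\bS_{xt}-u\bS_x&=&0,\label{K1a}\\
u_x+\tfrac12(\bS_x^2)_t&=&0,\label{K1b}
\end{eqnarray}
with a unit vector $\bS\in\R^3$ and real $u$. The system (\ref{K2a})-(\ref{K2b}) is the form (3.1)-(3.2) of \cite{SNMS} with $\epsilon=1$. This is the sign that corresponds to spins on the sphere.

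Sagidullayeva, Nugmanova, Myrzakulov and Serikbayev \cite{SNMS} obtained the gauge and geometrical equivalence of these equations, together with one-soliton and elliptic solutions. More traveling waves were found later (see, e.g., \cite{Far}). Much more is known under other names, because the substitution $q=e^{ix}p$ turns the K-IIE into the first negative AKNS flow. This flow is a form of the sharp-line Maxwell-Bloch system and of the Pohlmeyer-Lund-Regge equation \cite{Poh,LR}. For these equations one has multi-solitons and rogue waves \cite{MH}, $N$-soliton and finite-gap curves \cite{KKM,Kogo}, the solution of the Goursat problem \cite{KN}-\cite{Sak}, and asymptotics of causal solutions \cite{LM}. To our knowledge, the set of pairs of states joined by a solution has not been determined.

For every solution, $c=(v^2+4|q_t|^2)^{1/2}$ depends only on $t$. It is the common speed of all points of the moving curve. We call $\ell=\int_0^Tc\,dt$ the \emph{length} of the solution, so that length is time when $c\equiv1$. A solution is \emph{regular} if $c\equiv1$ and $q_t(0,t)$, $v(0,t)$ are $C^1$ functions of $t$. A solution on $[0,L]\times[0,T]$ \emph{joins} $q_0$ to $q_1$ if $q(\cdot,0)=q_0$ and $q(\cdot,T)=q_1$. No boundary condition is imposed.

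Let $q_0,q_1\in L^2(0,L)$ and $p_j=e^{-ix}q_j$. Let $M_j(L,\lambda)$ be the Zakharov-Shabat transfer matrix of $p_j$ (Sec.~2). Let $\cG_\ell$ be the set of entire functions $G:\C\to SL(2,\C)$, called loops, such that
\begin{equation}\label{class}
G(0)=I,\qquad G(\R)\subset SU(2),\qquad \|G(z)\|\le e^{\ell|\im z|/4}.
\end{equation}
By the Phragm\'en-Lindel\"of principle, the last condition just says that $G$ has exponential type at most $\ell/4$. We prove four results.

\noindent{\bf Result A (criterion).} {\it A solution of length at most $\ell$ joins $q_0$ to $q_1$ if and only if there is $G\in\cG_\ell$ such that
\begin{equation}\label{crit}
M_1(L,\lambda)\,G(1/\lambda)\,M_0(L,\lambda)^{-1}\quad\mbox{is bounded as }\lambda\to\infty\mbox{ in }\C .
\end{equation}}

\noindent{\bf Result B (uniqueness).} {\it Suppose that $q_0$ is not real analytic on $[0,L]$. Then at most one loop satisfies (\ref{crit}). Every regular solution starting at $q_0$ has minimal length among all solutions joining its end states, and it is the only regular solution joining them. In particular, it never returns to $q_0$. This remains true if the final state is prescribed only up to a constant phase.}

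\noindent{\bf Result C (states generated from the vacuum).} {\it Let $R_n$ be the matrix differential polynomials (\ref{rec}) of the NLS hierarchy, evaluated on $p_1$. Fix any $x_0\in[0,L]$. A solution joins $0$ to $q_1$ if and only if $q_1$ is real analytic on $[0,L]$ and the upper limit below is finite. In that case $q_1$ continues analytically to $\R$, and the minimal length is
\begin{equation}\label{PW}
\ell_{\min}=2\limsup_{n\to\infty}\big(n!\,\|R_n(x_0)\|\big)^{1/n}=\int_{-\infty}^{\infty}|q_1|^2dx .
\end{equation}}

\noindent{\bf Result D (sharp approximation).} {\it Let $d_T(q_0,q_1)$ be the $L^2(0,L)$ distance from $q_1$ to the set of states joined to $q_0$ by solutions of length at most $T$. Then $d_T(q_0,q_1)\to0$ as $T\to\infty$ for all $q_0,q_1\in L^2(0,L)$. For $s,r>0$ there are positive $C_1,C_2,T_0$, depending only on $s,r,L$, such that
\begin{equation}\label{rate}
C_1T^{-s/2}\le\sup_{\|q_0\|_{H^s},\,\|q_1\|_{H^s}\le r}d_T(q_0,q_1)\le C_2T^{-s/2},\qquad T\ge T_0 .
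\end{equation}}

The plan is the following. Sec.~2 contains the Lax representation, the general solution and the Weyl function of the K-IIE. Sec.~3 gives the equivalence with the K-IE and with the curve motion in the global form needed to transfer Results A-D. These two sections are known in substance, and we include proofs at the regularity that we use. Results A, B, C and D are derived in Sec.~4, 5, 6 and 7, respectively. Sec.~8 contains the conclusions.

\section{The Kuralay-II equation}

\subsection{Lax representation}

For $p=e^{-ix}q$ the K-IIE becomes
\begin{equation}\label{p}
p_{xt}+vp=0,\qquad v_x=2(|p|^2)_t .
\end{equation}
The functions $p$ and $q$ have equal $L^2$ norms and equivalent $H^s$ norms, so we work with $p$. By a solution we mean a pair such that, on compact $x$-intervals, $p$ is Lipschitz in $t$ with values in $L^2$ and $p_t,v\in L^\infty(0,T;H^1)$.

Throughout the paper $z=1/\lambda$. The Lax representation is
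\begin{equation}\label{lax}
\Phi_x=U\Phi,\qquad \Phi_t=zA\Phi,\qquad U=i\lambda\sigma_3+Q,
\end{equation}
where
\begin{equation}\label{QA}
Q=\begin{pmatrix}0&p\\-\bar p&0\end{pmatrix},\qquad
A=\frac i4\begin{pmatrix}v&2p_t\\2\bar p_t&-v\end{pmatrix}.
\end{equation}
Its compatibility condition reads
\begin{equation}\label{zc}
Q_t=-i[\sigma_3,A],\qquad A_x=[Q,A].
\end{equation}
For $A\in su(2)$, the first equation says that $A$ has the form (\ref{QA}), and the second is (\ref{p}). The second also shows that the operator norm $\|A\|=c/4$ is independent of $x$. From (\ref{p}) we get the mass law
\begin{equation}\label{mass}
\frac{d}{dt}\int_\alpha^\beta|p|^2dx=\frac{v(\beta,t)-v(\alpha,t)}2,\qquad |v|\le c .
\end{equation}

\subsection{General solution}

Fix a point $x_0$, a profile $p_0\in L^2_{loc}$ and a function $a\in L^\infty(0,T;su(2))$. Let $\Gamma[p]$ solve $\Gamma_x=Q\Gamma$, $\Gamma(x_0)=I$. It is unitary, so Duhamel's formula gives $\|\Gamma[p]-\Gamma[\tilde p]\|_\infty\le\|p-\tilde p\|_{L^1}$. With $A(x_0,t)=a(t)$, the system (\ref{zc}) is equivalent to
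\begin{equation}
Q_t=-i\big[\sigma_3,\Gamma[p]\,a(t)\,\Gamma[p]^{-1}\big].
\end{equation}
On each compact interval containing $x_0$, this is a globally Lipschitz ordinary differential equation in $L^2$. Hence \emph{each pair $(p_0,a)$ gives exactly one solution}. In particular, a solution extends to a larger $x$-interval as soon as $p_0$ is extended.

Let $M(x,t,\lambda)$ solve $M_x=UM$, $M|_{x=0}=I$. We write $M_0(x,\lambda)$ and $M_1(x,\lambda)$ for its values at $t=0$ and $t=T$. Let $G(x,z)$ be the value at $t=T$ of the solution of $Y_t=zA(x,t)Y$, $Y|_{t=0}=I$. Since $A\in su(2)$ and $\|A\|=c/4$, we have $G(x,\cdot)\in\cG_\ell$ for every $x$.

By (\ref{zc}), the matrix $M_t-zA(x,t)M+zMA(0,t)$ solves the first equation of (\ref{lax}). It vanishes at $x=0$, hence everywhere. Therefore
\begin{equation}\label{swap}
M_1(x,\lambda)\,G(0,z)=G(x,z)\,M_0(x,\lambda).
\end{equation}
Also, the Riemann-Lebesgue lemma applied to the Neumann series gives
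\begin{equation}\label{RL}
M(L,t,\lambda)\,e^{-i\lambda L\sigma_3}\to I,\qquad\lambda\to\pm\infty .
\end{equation}

\subsection{Weyl function}

Let $\|p\|_{L^2(0,\infty)}\le\rho$ and $\eta=4\rho^2$. For functions on the line $\im\lambda=\eta$ put $\|f\|_\eta^2=\pi^{-1}\int|f(\xi+i\eta)|^2d\xi$. The Hardy space of the half-plane $\im\lambda>\eta$ consists of the functions
\begin{equation}\label{planch}
f(\lambda)=\int_0^\infty k(y)e^{2i\lambda y}dy,\qquad \|f\|_\eta^2=\int_0^\infty|k|^2e^{-4\eta y}dy<\infty .
\end{equation}
Those which are continuous for $\im\lambda\ge\eta$ and vanish at infinity form a Banach algebra $\mathcal A$ with the norm $\max(\sup|f|,\|f\|_\eta/(4\rho))$. Consider the equation
\begin{equation}\label{ric}
m(x,\lambda)=\int_0^\infty e^{2i\lambda y}\,(\bar p+pm^2)(x+y)\,dy .
\end{equation}
We have $\int_0^\infty e^{-2\eta y}|p(x+y)|dy\le1/4$. So the right side maps the ball of radius $1/2$ in $C_b([0,\infty);\mathcal A)$ into the ball of radius $5/16$, with Lipschitz constant $1/4$. The fixed point satisfies
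\begin{equation}\label{mb}
|m|\le\tfrac12,\qquad\|m(x,\cdot)\|_\eta\le2\rho .
\end{equation}
The Weyl function is $m_p=m(0,\cdot)$, and it vanishes for $p=0$. Equation (\ref{ric}) is polynomial in $(p,\bar p,m)$ and the contraction is uniform. By the implicit function theorem, $p\mapsto m_p\in\mathcal A$ is smooth, and each of its derivatives is bounded on the ball $\|p\|\le\rho$.

The vector $(1,m)^T\exp\int_0^x(i\lambda+pm)$ solves $\Phi_x=U\Phi$ and tends to zero as $x\to\infty$. Wronskians are constant, so \emph{every bounded solution is a multiple of this vector}.

We now estimate $p$ in terms of $m_p$, using the layer stripping idea of \cite{SWG,Sim}. For two potentials in the ball put
\[
\delta=m-\tilde m,\qquad h=\overline{p-\tilde p},\qquad F=(p-\tilde p)m^2+\tilde p(m+\tilde m)\delta .
\]
By (\ref{mb}), $\|F\|_\eta\le\rho|h|+|\tilde p|\,\|\delta\|_\eta$. For $x<y$, (\ref{ric}) gives
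\begin{equation}
\delta(x)=e^{2i\lambda(y-x)}\delta(y)+\int_x^ye^{2i\lambda(y'-x)}h(y')dy'+\int_x^ye^{2i\lambda(y'-x)}F(y')dy' .
\end{equation}
The first two terms are orthogonal, because their densities $k$ in (\ref{planch}) have disjoint supports. Put $\mathcal E(y)^2=\|\delta(y)\|_\eta^2+\int_x^y|h|^2$. For $x\le y\le x+d$ we obtain
\[
e^{-2\eta d}\,\mathcal E(y)\le\|\delta(x)\|_\eta+2\rho\sqrt d\,\max_{[x,x+d]}\mathcal E .
\]
Choose $d=d(\rho)>0$ with $e^{-2\eta d}-2\rho\sqrt d\ge1/2$. Then $\max\mathcal E\le2\|\delta(x)\|_\eta$. Taking $x=0,d,2d,\dots$ in turn, we find
\begin{equation}\label{stab}
\|p-\tilde p\|_{L^2(0,L)}\le C(\rho,L)\,\|m_p-m_{\tilde p}\|_\eta .
\end{equation}
If $p=0$ for $x>L$, then $m_p=-M_{21}/M_{22}$ evaluated at $x=L$. Thus (\ref{stab}) contains the known fact that \emph{the transfer matrix over $[0,L]$ determines $p\in L^2(0,L)$}.

\section{Gauge equivalence and the motion of space curves}

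For the K-IE we take $\bS$ Lipschitz in $t$ with values in $H^1(0,L)$, and $u\in L^\infty(0,T;H^1)$. Put $\bW=\bS\wedge\bS_t+u\bS$. Then $\bS_t=\bW\wedge\bS$ identically, and
\[
\bW_x=\bS\wedge\bS_{xt}+u\bS_x+\big(u_x+\bS\cdot(\bS_x\wedge\bS_t)\big)\bS .
\]
Equation (\ref{K1a}) implies $\bS\cdot(\bS_x\wedge\bS_t)=\frac12(\bS_x^2)_t$. So the K-IE is equivalent to
\begin{equation}\label{SW}
\bS_t=\bW_x=\bW\wedge\bS,\qquad u=\bW\cdot\bS .
\end{equation}
Hence there is a curve $\gamma(x,t)$, parametrized by arclength, with $\gamma_x=\bS$ and $\gamma_t=\bW$. It obeys $\gamma_{xt}=\gamma_t\wedge\gamma_x$. Up to orientation this is the Lund-Regge motion \cite{LR,KKM}.

Take a solution of the K-IIE, and let $g(x,t)\in SU(2)$ solve (\ref{lax}) at $\lambda=-1/2$. Following \cite{ZT,SNMS}, define
\begin{equation}\label{gauge}
S=\bS\cdot\sigma=g^{-1}\sigma_3g,\qquad W=\bW\cdot\sigma=4i\,g^{-1}Ag .
\end{equation}
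Equations (\ref{lax}) and (\ref{zc}) give $S_t=W_x=\frac1{2i}[W,S]$, which is (\ref{SW}). They also give $u=-v$, $|\gamma_t|=c$, the curvature $\kappa=|\bS_x|=2|q|$, and
\begin{equation}\label{gback}
g_x=\tfrac12\,g\,(SS_x-iS),\qquad g_t=\tfrac i2\,gW .
\end{equation}

Conversely, take a solution of the K-IE. Choose $g(0,0)\in SU(2)$ with $gSg^{-1}=\sigma_3$ at the origin, and solve (\ref{gback}) along the two axes. The relation $gSg^{-1}=\sigma_3$ persists there. So $\frac12gSS_xg^{-1}$ is an off-diagonal element of $su(2)$ at $t=0$, and it defines $p_0$. Put $a=-\frac i4gWg^{-1}$ at $x=0$.

The solution of the K-IIE with data $(p_0,a)$ yields, by (\ref{gauge}), a solution of (\ref{SW}) with the given $\bS(\cdot,0)$ and $\bW(0,\cdot)$. Bounded solutions of (\ref{SW}) with these data are unique: the integrated system is a contraction in the supremum norm with weight $e^{-K(x+t)}$ for large $K$. So we recover the given spin field. The only freedom is a diagonal factor in $g(0,0)$, which multiplies $q$ by a constant phase.

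Thus \emph{solutions of the K-IIE up to a constant phase, solutions of the K-IE up to a rotation, and curve motions up to a rigid motion are in one-to-one correspondence}. Moreover, $p\mapsto g$ is locally Lipschitz from $L^2$ to $H^1$. So an $L^2$ error in $q$ gives an error of the same order for $\bS$ in $H^1$ and for $\gamma$ in $H^2$, after a rigid motion. Results A-D therefore apply to spin fields and to shapes of curves.

\section{Solvability of the two-time problem}

We use the following theorem of Potapov \cite{Pot} (see also \cite{AD}). Let $\Theta(z)$ be an entire matrix function which is contractive for $\im z>0$ and unitary on $\R$, with $\Theta(0)=I$. Then $\Theta(z)=Y(T,z)$ for some $T\ge0$, where
\[
Y_t=izH(t)Y,\qquad Y(0,z)=I,
\]
and $H(t)\ge0$ is integrable. After a change of the variable $t$ we may assume $\operatorname{tr}H=1/2$.

Let $G\in\cG_\ell$, and apply this theorem to $\Theta=e^{i\ell z/4}G$. Comparing determinants gives $T=\ell$. The matrix $a=i(H-\frac14I)$ lies in $su(2)$, and $\|a\|\le1/4$ because the eigenvalues of $H$ lie in $[0,1/2]$. By Sec.~2.2 we conclude that \emph{for any $p_0$, any $x_0$ and any $G\in\cG_\ell$, some solution of length at most $\ell$ starts at $p_0$ and has $G(x_0,\cdot)=G$}.

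Now suppose that a solution of length at most $\ell$ joins $q_0$ to $q_1$. Take $G=G(0,\cdot)$. By (\ref{swap}), the matrix in (\ref{crit}) equals $G(L,1/\lambda)$, which is bounded at infinity.

Conversely, let $G\in\cG_\ell$ satisfy (\ref{crit}). Take a solution as above with $x_0=0$. Let $p_2$ be its final profile and $M_2$ the transfer matrix of $p_2$. By (\ref{swap}), at $x=L$ we have
\begin{equation}
M_1M_2^{-1}=\big(M_1\,G(1/\lambda)\,M_0^{-1}\big)\,G(L,1/\lambda)^{-1}.
\end{equation}
The left side is entire in $\lambda$, and the right side is bounded at infinity. So both are constant, and the constant is $I$ by (\ref{RL}). By Sec.~2.3, $p_2=p_1$.

This proves Result A. It also shows that the loops satisfying (\ref{crit}) are exactly the loops $G(0,\cdot)$ of the joining solutions.

\section{Uniqueness of the joining solution}

\subsection{A test for analyticity}

The following argument is an infinite-dimensional version of a familiar one from finite-gap theory. Let $p\in L^2_{loc}$ have the transfer matrix $M(x,\lambda)$. Suppose that
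\begin{equation}\label{conj}
R(x,z)=M(x,1/z)\,R(0,z)\,M(x,1/z)^{-1}
\end{equation}
is entire in $z$ for every $x$, and write $R=\sum R_n(x)z^n$. Let $\mathcal D$ be the Banach algebra of matrix functions that are continuous for $|z|\le1$ and holomorphic inside. Formula (\ref{conj}) on $|z|=1$ shows that $x\mapsto R\in\mathcal D$ is absolutely continuous, with $R_x=[U,R]$. The coefficient of $z^{-1}$ gives
\begin{equation}\label{diag}
[\sigma_3,R_0]=0 .
\end{equation}
Suppose further that $R_0\equiv\sigma_3$. Then the coefficient of $z^0$ gives $Q=iR_1^{\rm off}$, where ``off'' denotes the off-diagonal part. Hence
\begin{equation}
R_x=i\Big[\sigma_3,\frac{R-R_0}{z}\Big]+i\,[R_1^{\rm off},R].
\end{equation}
The right side is a continuous quadratic vector field on $\mathcal D$. Its integral curves are real analytic. Therefore \emph{$p$ is real analytic}.

\subsection{Uniqueness of the loop}

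Let two solutions join $p_0$ to $p_1$ and to $e^{i\theta}p_1$, with loops $G(x,z)$ and $\tilde G(x,z)$. Put $D=e^{i\theta\sigma_3/2}$. The transfer matrix of $e^{i\theta}p_1$ is $DM_1D^{-1}$. So by (\ref{swap}), the entire function $F=\tilde G^{-1}DG$ satisfies (\ref{conj}) with $M=M_0$. The same holds for its traceless part $F^\circ$.

Assume that $F^\circ(0,\cdot)\not\equiv0$. For real $z\neq0$ we have $F^\circ\in su(2)$, and $\|F^\circ(x,z)\|$ is independent of $x$ because $M_0$ is unitary. So the order $n\ge0$ of $F^\circ$ at $z=0$ and the norm of its leading coefficient are independent of $x$. By (\ref{diag}), applied to $z^{-n}F^\circ$, and by continuity, this coefficient is $i\beta\sigma_3$ with a constant $\beta\ne0$. Then Sec.~5.1, applied to $R=F^\circ/(i\beta z^n)$, shows that $p_0$ is real analytic.

Hence, if $p_0$ is not real analytic, $F(0,\cdot)$ is scalar. Since its determinant is one, it equals $\pm I$. Setting $z=0$ gives $F(0,\cdot)=D$. Thus $e^{i\theta}=1$ and $\tilde G(0,\cdot)=G(0,\cdot)$.

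\subsection{Regular solutions}

For a regular solution, $A(0,t)=\frac i4H(t)$, where $H\in C^1$ is Hermitian and traceless with $H^2=I$. Define $k(t)\in SU(2)$ by $k_t=\frac12kHH_t$, with $kHk^{-1}=\sigma_3$ at $t=0$. Then $kHk^{-1}=\sigma_3$ for all $t$, and $\hat Q=k_tk^{-1}$ is off-diagonal. Let $\hat M$ be the Zakharov-Shabat transfer matrix of $\hat Q$ in the variable $t$. We have
\begin{equation}\label{GM}
G(0,z)=k(T)^{-1}\hat M(T,z/4)\,k(0).
\end{equation}
By (\ref{RL}), as $z\to+\infty$,
\begin{equation}\label{Bpm}
G(0,z)=e^{iTz/4}B_++e^{-iTz/4}B_-+o(1),\qquad B_\pm=\tfrac12k(T)^{-1}(I\pm\sigma_3)k(0).
\end{equation}
Let $T>0$ and suppose that $G(0,\cdot)\in\cG_\ell$. The translates $G(0,z+8\pi n/T)$ obey the bound in (\ref{class}). By Vitali's theorem they converge in $\C$ to $e^{iTz/4}B_++e^{-iTz/4}B_-$. So $\ell\ge T$, and the type of $G(0,\cdot)$ is exactly $T/4$.

The loop therefore determines $T$, then $B_\pm$, and then $H(0)=2B_+^*B_+-I$. Once $k(0)$ is chosen, $B_++B_-$ gives $k(T)$, and (\ref{GM}) gives $\hat M(T,\cdot)$. By Sec.~2.3 this determines $\hat Q$, hence $k$ and $H$. So a regular solution is determined by $p_0$ and its loop, and no solution with the same loop is shorter. Together with Sec.~5.2, this proves Result B.

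The hypothesis on $q_0$ cannot be dropped. The helical solutions $p=\alpha e^{i(\xi x+\omega t)}$, $v=\xi\omega$, with $\omega^2(\xi^2+4\alpha^2)=1$, are regular and periodic in $t$.

\section{Solutions generated from the vacuum}

For smooth $p$, the equations $R_x=[U,R]$ and $R^2=I$ have a unique formal solution $R=\sum_{n\ge0}R_nz^n$ with $R_0=\sigma_3$. This is the standard generating series of the NLS hierarchy \cite{FT}. The off-diagonal and diagonal parts of its coefficients are found, respectively, from
\begin{equation}\label{rec}
i[\sigma_3,R_{n+1}]=R_{n,x}-[Q,R_n],\qquad
\sigma_3R_{n+1}+R_{n+1}\sigma_3=-\sum_{j=1}^nR_jR_{n+1-j}.
\end{equation}
The $R_n$ are Hermitian, and $(R_{n+1})_{12}=2(2i)^{-n-1}K_n$, where
\[
K_0=p,\qquad K_1=p_x,\qquad K_2=p_{xx}+2|p|^2p,\qquad K_3=p_{xxx}+6|p|^2p_x .
\]
In general, $K_n$ is $\partial_x^np$ plus a polynomial in lower derivatives of $p$ and $\bar p$. For $p=p_1$ we put
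\[
\tau(x)=2\limsup_{n\to\infty}\big(n!\,\|R_n(x)\|\big)^{1/n}.
\]
When it is finite, $R(x,\cdot)$ is an entire function of exponential type $\tau(x)/2$. Below we write $f^\#(z)=f(\bar z)^*$.

\subsection{Necessity and the mass formula}

Let a solution of length $\ell$ join $0$ to $p_1$. Extend it to $x\in\R$ with zero initial profile. Since $M_0=e^{i\lambda x\sigma_3}$, (\ref{swap}) shows that
\[
R(x,z)=G(x,z)\,\sigma_3\,G(x,z)^{-1}
\]
satisfies (\ref{conj}) with $M=M_1$. By Sec.~5.1, $p_1$ is real analytic on $\R$. Since $R^2=I$, the Taylor series of $R$ is the formal series above. The mass law (\ref{mass}) gives
\begin{equation}\label{El}
E:=\int_\R|p_1|^2dx\le\ell .
\end{equation}

Let $w(x,z)$ be the first column of $G(x,z)$. It is bounded in $x$, locally uniformly in $z$, and by (\ref{swap})
\begin{equation}\label{w}
w_{1,x}=p_1w_2,\qquad w_{2,x}=-2i\lambda w_2-\bar p_1w_1 .
\end{equation}
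For $\im\lambda\ne0$, the bounded function $w_2$ is the convolution of $\bar p_1w_1\in L^2$ with a one-sided decaying exponential. So $w_2\in L^2(\R)$ and $w_2\to0$ as $x\to\pm\infty$. Consequently $w_1$ has limits $d_\pm(z)$. By Vitali's theorem, these limits hold locally uniformly in $\C$.

The functions $d_\pm$ have exponential type, with $d_\pm(0)=1$ and $d_\pm d_\pm^\#=1$. Hence $d_\pm=e^{i\theta_\pm z}$ with real $\theta_\pm$. By (\ref{w}), $w_2=\frac i2\bar p_1z+O(z^2)$. Integrating the coefficient of $z$ in the first equation of (\ref{w}), we get
\[
\theta_+-\theta_-=E/2 .
\]
Next, (\ref{w}) gives $(|w|^2)_x=4\im\lambda\,|w_2|^2$. So for $\im z<0$ we have $|w(x,z)|\le|d_+(z)|$ and $|w(x,\bar z)|\le|d_-(\bar z)|$. Since $\frac12(I+R)=ww^\#$, it follows that for all $z$
\[
\|\tfrac12(I+R(x,z))\|=|w(x,z)|\,|w(x,\bar z)|\le e^{E|\im z|/2}.
\]
Thus
\begin{equation}\label{tE}
\tau(x)\le E\quad\mbox{for every }x .
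\end{equation}

\subsection{Sufficiency}

Let $p_1$ be real analytic on $[0,L]$, with $\tau=\tau(x_0)<\infty$. Then $P(z)=\frac12(I+R(x_0,z))$ is an entire rank one projection of type $\tau/2$, and it is orthogonal on $\R$. We shall diagonalize it by a loop in $\cG_\tau$.

Solve Kato's transport equation $w'=[P',P]w$, $w(0)=(1,0)^T$. The solution is entire, $Pw=w$, and $|w|=1$ on $\R$. So $P=ww^\#$. We now correct the growth of $w$ by a scalar factor.

The function $P_{11}=w_1w_1^\#$ is nonzero, has exponential type and is bounded on $\R$. In the upper half-plane it therefore equals $e^{i\alpha z}BO$, with real $\alpha$, a Blaschke product $B$ and an outer function $O$. These factors continue analytically across $\R$. Let $B_1$ be the Blaschke product of the zeros of $w_1$ in that half-plane. Then $w_1/(B_1O^{1/2})$ has no zeros in the closed half-plane and is unimodular on $\R$. By reflection it is an entire function without zeros. We divide $w$ by it, which preserves $P=ww^\#$.

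Now $w_1=B_1O^{1/2}$ is of bounded type in the upper half-plane. So are $w_k^\#=P_{1k}/w_1$ and $w_2=P_{21}/w_1^\#$. We use two standard facts on such functions \cite[Ch.~1]{dB}. The mean type $\nu(f)=\limsup_{y\to\infty}y^{-1}\log|f(iy)|$ is additive under products. If $f$ is also continuous up to $\R$ and $|f|\le1$ there, then $|f(z)|\le e^{\nu(f)\im z}$. By additivity,
\[
\max_j\nu(w_j)+\max_k\nu(w_k^\#)=\max_{j,k}\nu(P_{jk})\le\tau/2 .
\]
Multiply $w$ by $e^{i(\beta z+\beta_0)}$, with real $\beta,\beta_0$ chosen so that both maxima on the left are at most $\tau/4$ and $w(0)=(1,0)^T$. Then
\begin{equation}
G=\begin{pmatrix}w_1&-w_2^\#\\w_2&w_1^\#\end{pmatrix}\in\cG_\tau,\qquad G\sigma_3G^{-1}=R(x_0,\cdot).
\end{equation}

By Sec.~4, some solution of length at most $\tau$ starts at $0$ and has $G(x_0,\cdot)=G$. By Sec.~6.1, its final profile is real analytic and has the same values $K_n(x_0)$ as $p_1$. So it has the same Taylor series at $x_0$, and it equals $p_1$ on $[0,L]$. On the other hand, (\ref{El}) and (\ref{tE}) give $\tau\le E\le\ell$ for every joining solution. Hence $\ell_{\min}=\tau=E$, and Result C is proved.

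In geometric terms, the least time needed to bend a straight segment into an arc at unit speed is $\frac14\int_\R\kappa^2dx$, taken over the analytic continuation of the arc.

\subsection{Example}

Take $p_0=0$ and $A(0,t)=\frac i4\sigma_1$. Then
\[
p(0,T)=T/2,\qquad R(0,z)=\sigma_3\cos(Tz/2)+\sigma_2\sin(Tz/2),
\]
and (\ref{PW}) gives $\int_\R|p(x,T)|^2dx=T$. This solution is self-similar. Such Maxwell-Bloch solutions were related in \cite{LM} to rogue waves of infinite order. For $T=8$ we get the central value $4$ and the mass $8$, in agreement with the values computed for those waves in \cite{BM}. We also note that recovering a length from factorially normalized coefficients is an idea known from the theory of path signatures \cite{HL}.

\section{Approximate joining of arbitrary states}

\subsection{Solutions with the same boundary values}

Let $p$ and $\tilde p$ be solutions on $[0,\infty)\times[0,T]$ with $c\equiv1$ and the same $A(0,t)=\frac i4H(t)$. Assume that
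\begin{equation}\label{hyp}
\|p(t)\|_{L^2},\ \|\tilde p(t)\|_{L^2}\le\rho\quad(0\le t\le T),\qquad\int_0^T(1-v(0,t))\,dt\le2\rho^2 .
\end{equation}
On the line $\im\lambda=\eta=4\rho^2$ put $\mu=-\im z=\eta/|\lambda|^2\le1/\eta$.

Let $\psi(t)$ solve $\psi_t=zA(0,t)\psi$ with $\psi(0)=(1,m_{p(0)})^T$. Apply (\ref{swap}) on $[0,t]$. Since $G(x,z)$ is bounded in $x$, so is $M(x,t,\lambda)\psi(t)$. By Sec.~2.3,
\[
\psi(t)=\psi_1(t)\,(1,m_{p(t)})^T .
\]
This is the linear fractional evolution of the Weyl function \cite{Sak}. Define $\tilde\psi$ in the same way. The determinant of the pair $\psi,\tilde\psi$ is constant, so
\begin{equation}\label{diff}
m_{p(T)}-m_{\tilde p(T)}=\frac{m_{p(0)}-m_{\tilde p(0)}}{\psi_1(T)\,\tilde\psi_1(T)} .
\end{equation}
By (\ref{mb}), $\psi^*\sigma_3\psi\ge\frac35|\psi|^2$ and $|\psi_1|^2\ge\frac45|\psi|^2$. Also $\|H-\sigma_3\|=\sqrt{2(1-v)}\le\frac1{10}+5(1-v)$. Hence
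\[
\frac d{dt}\log|\psi|^2=\frac\mu2\,\frac{\psi^*H\psi}{|\psi|^2}\ge\frac\mu2\Big(\frac12-5\,(1-v(0,t))\Big).
\]
With (\ref{hyp}) this gives $|\psi_1(T)|^2\ge\frac45e^{-5/4}e^{\mu T/4}$, and the same holds for $\tilde\psi_1$. From (\ref{stab}) and (\ref{diff}) we obtain
\begin{equation}\label{sync}
\|p(T)-\tilde p(T)\|_{L^2(0,L)}\le C(\rho,L)\,\big\|e^{-\mu T/4}(m_{p(0)}-m_{\tilde p(0)})\big\|_\eta .
\end{equation}

\subsection{Decay of the Weyl function}

Fix an integer $n>s$. Fix $\varphi\in C_0^\infty(0,1)$ with $\int\varphi=1$ and with vanishing moments of orders $1,\dots,n-1$. Let $f\in H^s(\R)$ be supported in $[0,\infty)$, with $\|f\|_{H^s}\le r_1$, and take $\rho=2\|\varphi\|_{L^1}r_1$. For $N\ge1$, the function $f_N=N\varphi(N\cdot)*f$ is supported in $[0,\infty)$ and satisfies
\[
\|f_N\|_{L^2}\le\rho/2,\qquad\|f-f_N\|_{L^2}\le CN^{-s},\qquad\|\partial^nf_N\|_{L^2}\le CN^{n-s}.
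\]
By (\ref{ric}), $m_{f_N(\cdot-y)}=e^{2i\lambda y}m_{f_N}$ for $y\ge0$. We differentiate this $n$ times at $y=0$. It expresses $\lambda^nm_{f_N}$ as a finite sum of derivatives of the map $p\mapsto m_p$, applied to $(\partial^{n_1}f_N,\dots,\partial^{n_j}f_N)$ with $n_1+\dots+n_j=n$. These derivatives are bounded by Sec.~2.3. By interpolation in $L^2$, $\prod_i\|\partial^{n_i}f_N\|\le\|f_N\|^{j-1}\|\partial^nf_N\|$. Therefore
\[
\|\lambda^nm_{f_N}\|_\eta\le CN^{n-s},\qquad\|m_f-m_{f_N}\|_\eta\le CN^{-s}.
\]
Since $e^{-\mu T/4}\le C|\lambda|^nT^{-n/2}$, the choice $N=\sqrt T$ gives
\begin{equation}\label{dec}
\|e^{-\mu T/4}m_f\|_\eta\le CT^{-s/2},\qquad T\ge1 .
\end{equation}

\subsection{Construction of the solution}

We let the target radiate out of the interval and then reverse the outgoing boundary values in time. A similar reversal is used in linear models of optical storage \cite{Gor}.

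Extend $p_0$ and $p_1$ to functions in $H^s(\R)$ with norms at most $r_1=Cr$, supported in a fixed larger interval. The system (\ref{p}) is translation invariant, so we again call this interval $[0,L]$. We take $\rho$ as in Sec.~7.2.

Let $\hat p$ be the solution on the half-line with $\hat p(x,0)=p_1(L-x)$ and $\hat A(0,t)=\frac i4\sigma_3$. Since $\hat v\le1=\hat v(0,t)$, its mass does not increase. Apply (\ref{sync}) and (\ref{dec}) to $\hat p$ and the solution $p=0$, $v=1$. This gives $\|\hat p(T)\|_{L^2(0,L)}\le CT^{-s/2}$.

The system (\ref{p}) is invariant under $(x,t)\mapsto(L-x,T-t)$. Put
\[
(\tilde p,\tilde v)(x,t)=(\hat p,\hat v)(L-x,T-t)\quad(0\le x\le L),\qquad(\tilde p,\tilde v)=(0,1)\quad(x>L).
\]
The functions $\tilde p_t$ and $\tilde v$ are continuous at $x=L$, so this is a solution on the half-line. It satisfies $\tilde p(T)=p_1$ and $\|\tilde p(0)\|_{L^2}\le CT^{-s/2}$. By (\ref{mass}),
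\begin{equation}\label{flux}
\|\tilde p(t)\|_{L^2}^2=\|\tilde p(0)\|_{L^2}^2+\frac12\int_0^t(1-\tilde v(0,t'))\,dt'\le\|p_1\|^2_{L^2}\le r_1^2 .
\end{equation}

Finally, let $p$ be the solution with initial profile $p_0$ and $A(0,t)=\tilde A(0,t)$. It has $c\equiv1$. By (\ref{mass}) and (\ref{flux}), $\|p(t)\|_{L^2}^2\le2r_1^2$. So (\ref{hyp}) holds, and (\ref{sync}) and (\ref{dec}) yield
\begin{equation}
\|p(T)-p_1\|_{L^2(0,L)}\le C\|e^{-\mu T/4}m_{p_0}\|_\eta+C\|\tilde p(0)\|_{L^2}\le CT^{-s/2}.
\end{equation}
This is the upper bound in (\ref{rate}). If $p_0$ and $p_1$ are only in $L^2$, we extend them by zero. The left side of (\ref{dec}) still tends to zero by dominated convergence, and the same construction gives $d_T\to0$.

\subsection{Sharpness of the rate}

Let $p$ be the final profile of any solution of length at most $T$ that starts at $0$. Let $b(\lambda)$ be the $(1,2)$ entry of its transfer matrix over $[0,L]$. By (\ref{swap}), this matrix is $G(L,z)e^{i\lambda L\sigma_3}G(0,z)^{-1}$. So
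\[
b(\lambda)=e^{i\lambda L}f_+(z)+e^{-i\lambda L}f_-(z),\qquad|f_\pm(z)|\le e^{T|\im z|/2},
\]
with entire $f_\pm$. For large $T$ put
\[
N=2\sqrt{T/L},\qquad\omega=N^{\min(s,1/2)},\qquad h(\lambda)=\frac{e^{-(\lambda-N)^2/\omega^2}}{\sqrt\pi\,\omega}.
\]
For $\operatorname{Re}\lambda\ge N/2$ we have $T|\im z|\le L|\im\lambda|$. Hence $|e^{\pm i\lambda L}f_\pm|\le e^{-L|\im\lambda|/2}$ there when $\pm\im\lambda\ge0$.

In the two parts of $\int_\R bh\,d\lambda$ we replace the segment $[N/2,3N/2]$ by the other three sides of the rectangle of height $\pm\omega$. On these sides $|h(\lambda)|\le e\,h(\operatorname{Re}\lambda)$. The horizontal sides contribute $O(e^{-L\omega/2})$. The vertical sides and the real tails contribute $O(e^{-N^2/(4\omega^2)})$. Thus
\begin{equation}\label{small}
\Big|\int_\R bh\,d\lambda\Big|\le C\big(e^{-L\omega/2}+e^{-N/4}\big).
\end{equation}

For $\|p\|_{L^2}\le1$, the Neumann series gives $b=\int_0^Lp\,e^{i\lambda(L-2x)}dx+O(\|p\|_{L^2}^3)$, uniformly for real $\lambda$. Since $\int h=1$,
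\begin{equation}\label{lin}
\int_\R bh\,d\lambda=\int_0^Lp\chi\,dx+O(\|p\|_{L^2}^3),\qquad\chi=e^{iN(L-2x)}e^{-\omega^2(x-L/2)^2}.
\end{equation}
Here $\|\chi\|_{L^2(0,L)}$ is comparable to $\omega^{-1/2}$, and $\|\chi\|_{H^s}\le CN^s\omega^{-1/2}$. We choose the target
\[
p_1=\varepsilon\,\bar\chi/\|\chi\|_{L^2(0,L)},\qquad\varepsilon=c_0N^{-s},
\]
with $c_0=c_0(s,r,L)>0$ so small that $\|q_1\|_{H^s}\le r$. If $\|p-p_1\|_{L^2}\le\varepsilon/2$, then $|\int p\chi|\ge\varepsilon\|\chi\|_{L^2}/2$. Then (\ref{small}) and (\ref{lin}) give
\[
\varepsilon\,\omega^{-1/2}\le C\big(\varepsilon^3+e^{-L\omega/2}+e^{-N/4}\big),
\]
which is false for large $T$. Hence $d_T(0,q_1)\ge\varepsilon/2=C_1T^{-s/2}$. This completes the proof of Result D.

\section{Conclusions}

We have solved the two-time problem for the K-IIE, the K-IE and their motion of space curves. Two states are joined exactly when an entire loop satisfies (\ref{crit}), and the minimal time is governed by its exponential type. For a non-analytic initial state, two snapshots determine a regular solution at all intermediate times. The arcs obtained from a straight segment are recognized by the growth of the NLS hierarchy at a single point. Their minimal time is one quarter of $\int\kappa^2dx$ over their analytic continuation. Any arc can be brought arbitrarily close to the shape of any other arc of the same length, at the sharp rate $T^{-s/2}$.

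These results concern spins on the sphere and open arcs with free ends. We have not treated the opposite sign in (\ref{K2b}) or motions that keep a curve closed. For analytic initial states, a description of all joining solutions also remains open.

\begin{thebibliography}{99}
\bibitem{SNMS} Z. Sagidullayeva, G. Nugmanova, R. Myrzakulov, N. Serikbayev, \emph{Integrable Kuralay equations: geometry, solutions and generalizations}, arXiv:2206.05348.
\bibitem{Lak} M. Lakshmanan, Phys. Lett. A {\bf 61} (1977) 53.
\bibitem{ZT} V. E. Zakharov, L. A. Takhtajan, Theor. Math. Phys. {\bf 38} (1979) 17.
\bibitem{Far} W. A. Faridi et al., \emph{The formation of solitary wave solutions and their propagation for Kuralay equation}, Results Phys. {\bf 52} (2023) 106774.
\bibitem{Poh} K. Pohlmeyer, Commun. Math. Phys. {\bf 46} (1976) 207.
\bibitem{LR} F. Lund, T. Regge, Phys. Rev. D {\bf 14} (1976) 1524.
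\bibitem{MH} F. M\"uller-Hoissen, \emph{A vectorial binary Darboux transformation for the first member of the negative part of the AKNS hierarchy}, arXiv:2202.04512.
\bibitem{KKM} S. Kobayashi, Y. Kogo, N. Matsuura, \emph{The evolution of a curve induced by the Pohlmeyer-Lund-Regge equation}, arXiv:2504.05733.
\bibitem{Kogo} Y. Kogo, \emph{Finite-gap solutions of the Pohlmeyer-Lund-Regge equation and the associated Lund-Regge surfaces}, arXiv:2604.24129.
\bibitem{KN} D. J. Kaup, A. C. Newell, \emph{The Goursat and Cauchy problems for the sine-Gordon equation}, SIAM J. Appl. Math. {\bf 34} (1978) 37.
\bibitem{Kri} I. M. Krichever, \emph{An analogue of the d'Alembert formula for the equations of a principal chiral field and the sine-Gordon equation}, Dokl. Akad. Nauk SSSR {\bf 253} (1980) 288.
\bibitem{Sak} A. Sakhnovich, \emph{Sine-Gordon theory in a semi-strip}, arXiv:1001.4142; \emph{Evolution of Weyl functions and initial-boundary value problems}, arXiv:1507.08796.
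\bibitem{LM} S. Li, P. D. Miller, \emph{On the Maxwell-Bloch system in the sharp-line limit without solitons}, arXiv:2105.13293.
\bibitem{SWG} J. Sylvester, D. Winebrenner, F. Gylys-Colwell, \emph{Layer stripping for the Helmholtz equation}, SIAM J. Appl. Math. {\bf 56} (1996) 736.
\bibitem{Sim} B. Simon, \emph{A new approach to inverse spectral theory, I}, Ann. of Math. {\bf 150} (1999) 1029.
\bibitem{Pot} V. P. Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Amer. Math. Soc. Transl. (2) {\bf 15} (1960) 131.
\bibitem{AD} D. Z. Arov, H. Dym, \emph{Bitangential Direct and Inverse Problems for Systems of Integral and Differential Equations}, Cambridge University Press, 2012.
\bibitem{FT} L. D. Faddeev, L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.
\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
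\bibitem{BM} D. Bilman, P. D. Miller, \emph{General rogue waves of infinite order: exact properties, asymptotic behavior, and effective numerical computation}, arXiv:2408.05390.
\bibitem{HL} B. Hambly, T. Lyons, \emph{Uniqueness for the signature of a path of bounded variation and the reduced path group}, Ann. of Math. {\bf 171} (2010) 109.
\bibitem{Gor} A. V. Gorshkov, A. Andr\'e, M. Fleischhauer, A. S. S{\o}rensen, M. D. Lukin, Phys. Rev. Lett. {\bf 98} (2007) 123601.
\end{thebibliography}

\end{document}
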